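\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\cone}{cone}

\title{A tight singly exponential bound for the size of the complement of a semilinear set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Semilinear sets are closed under complementation, but the known constructions
increase the size of the description doubly exponentially.

We show that one exponential is enough. For a union of $m$ linear sets in
dimension $d$ with entries at most $n$, the complement is a disjoint union of
linear sets with independent periods and with entries at most
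$(n\sqrt d)^{dm}(3dn)^{7d^2}$. The bound does not depend on the number of periods.
It holds for every Boolean combination, so making a semilinear set unambiguous
also costs only one exponential.

We give a matching lower bound. In fixed dimension, for large $m$ and $n$ with $m$
up to a small multiple of $n^d/\log n$, the worst case requires entries
$n^{(1+o(1))dm}$ and $n^{(1+o(1))d^2m}$ linear sets.

We also show that the entries stay quasi-polynomial in $(dn)^d$ if the given
linear sets are disjoint.
\end{abstract}

\section{Introduction}

Semilinear sets are the commutative counterpart of regular languages. They arise
as Parikh images of context-free languages and as the sets definable in
Presburger arithmetic. A semilinear set is described by a list of linear sets,
and each linear set is described by a base vector and a finite set of periods.

Ginsburg and Spanier \cite{GS} proved that semilinear sets are closed under the
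Boolean operations. Eilenberg and Sch\"utzenberger \cite{ES} and Ito \cite{Ito}
proved that every semilinear set has an unambiguous description, in which each
element is generated in exactly one way.

We study the cost of these transformations. Union is free, and intersection is
polynomial in fixed dimension \cite{BHK,CH}. The question of the cost of
complementation was raised by Lavado, Pighizzini and Seki \cite{LPS}. Beier,
Holzer and Kutrib \cite{BHK} gave a doubly exponential upper bound. Independently,
Chistikov and Haase \cite{CH} gave bounds for the difference of semilinear sets
and for unambiguous descriptions. For general semilinear sets, their bounds on the
entries are doubly exponential in the dimension.

The case of linearly independent periods is better understood; see \cite{CH} and
the procedure of Chistikov, Haase and Mansutti \cite{CHM}. However, the reduction
to this case can increase the number of period sets exponentially. The standard
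lower bound, which uses coprime periods as for unary automata \cite{Chrobak}, is
only singly exponential. As far as we know, it has remained open whether the
second exponential is needed.

Two related tasks are known to have singly exponential solutions. Two different
semilinear sets differ on a vector of polynomial bit length \cite{Huynh}. A block
of existential quantifiers can be eliminated in exponential time \cite{HKMMZ},
which gives an exponential formula for the complement. This formula can contain
exponentially many different moduli, and taking their common multiple to obtain
periods brings the second exponential back.

In this paper we prove that complementation and disambiguation of semilinear sets
are singly exponential. For complementation we also prove lower bounds with the
same leading term in the exponent, both for the entries and for the number of
linear sets.

\section{Basic definitions and the main result}

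We write $\N=\{0,1,2,\ldots\}$. The norm $\|x\|$ of a vector is the largest
absolute value of its entries. For a finite set $P\subseteq\Z^d$ we write $\N P$,
$\Z P$ and $\cone(P)$ for the sets of linear combinations of $P$ with
non-negative integer, integer, and non-negative real coefficients.

\begin{definition}
The \emph{linear set} with base $b\in\Z^d$ and finite period set $P\subseteq\Z^d$
is $L(b,P)=b+\N P$. Its \emph{norm} is the largest norm of a vector in
$\{b\}\cup P$. It is \emph{simple} if $P$ is linearly independent.

A \emph{semilinear set} is a finite union of linear sets. The union is
\emph{unambiguous} if the linear sets are simple and pairwise disjoint.
\end{definition}

Linear sets always come with a description, and both the norm and simplicity
refer to that description.

\begin{definition}
A set $S$ \emph{splits} a set $E$ if both $E\cap S$ and $E\setminus S$ are
non-empty. A partition \emph{refines} a family of sets if no member of the family
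splits a part.
\end{definition}

If a partition of $\Z^d$ refines a family, then every Boolean combination of the
family is a union of parts.

Throughout the paper $d\geqslant1$ is the dimension, the integer $n\geqslant1$
bounds the norm of the given sets, and
\[
  \Delta=(n\sqrt d)^d .
\]
By Hadamard's inequality, $\Delta$ bounds the absolute value of every minor of a
matrix with $d$ rows and with entries in $[-n,n]$. The empty minor is $1$.

\begin{theorem}\label{thm:short}
Let $S\subseteq\N^d$ be a union of $m$ linear sets of norm at most $n$, and let
$\nu=(n\sqrt d)^{dm}(3dn)^{7d^2}$. Then each of $S$ and $\N^d\setminus S$ is an
unambiguous union of at most $(2\nu+1)^d$ linear sets of norm at most $\nu$.

Conversely, let $n\geqslant24$, $w=\lfloor n/12\rfloor^d$ and
$2d<m\leqslant w/(8\ln w)$, and let $\mu=(n/36)^{d(m-2d)}$. Then there is such a
set $S$ for which every description of $\N^d\setminus S$, even an ambiguous one,
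has at least $\mu^d$ linear sets, and one of them has norm at least $\mu$.
\end{theorem}

\section{Proof sketch}

We first explain where the second exponential comes from. A linear set with
dependent periods is a union of simple sets, whose periods are the independent
subsets of the original periods. Even $2d$ periods can have exponentially many
independent subsets, with unrelated determinants. A construction that treats
these simple sets separately has to use a common multiple of the determinants.

The original linear set is much more regular than these pieces. Deep inside the
cone generated by $P$, the set $\N P$ coincides with the lattice $\Z P$. Near a
face of the cone, and far from the facets that do not contain this face,
membership is invariant under the lattice generated by the periods lying in the
face. So one lattice is enough in each region, and it gives one modulus of size
at most $\Delta$. A rounding argument shows that ``far'' only needs to mean a
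singly exponential distance.

We then cut the space along all the hyperplanes with singly exponential
coefficients. This gives a partition of $\Z^d$ into simple sets that depends only
on $d$ and $n$. On each part, each of the $m$ given sets is periodic with one
modulus. It remains to multiply the periods of the part by a common multiple of
$m$ numbers, which is at most $\Delta^m$.

For the lower bound we read a vector $x$ as a number $\varphi(x)$ in base roughly
$n$. Vectors of norm $n$ are enough to express that $\varphi(x)$ is divisible by a
prime of size roughly $n^d$. We use a different prime for each linear set. On
every period that appears in the complement, $\varphi$ must be divisible by the
product $D$ of these primes. Hence no non-zero period can help to generate a
vector with $\varphi(x)<D$, and each such vector of the complement needs a linear
set of its own.

\section{Linear sets far from the faces of their cones}\label{sec:faces}

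In this section we show that one modulus per period set is enough on a suitable
region. We use the constants
\[
  K=(3dn)^d,\qquad U=K^5 .
\]
Fix a set $P\subseteq\Z^d$ of vectors of norm at most $n$. We have
$|P|\leqslant K$, $\Delta\leqslant K$ and $dn\leqslant K/3$. In particular,
\begin{equation}\label{eq:product}
  |h\cdot v|\leqslant K^2/3
  \quad\text{whenever }\|h\|\leqslant\Delta\text{ and }\|v\|\leqslant n .
\end{equation}
Let $H$ be the set of all $h\in\Z^d$ such that $\|h\|\leqslant\Delta$ and
$h\cdot p\geqslant0$ for all $p\in P$.

The first two lemmas are standard. The second one is the proximity argument of
Cook, Gerards, Schrijver and Tardos \cite{CGST}.

\begin{lemma}\label{lem:cone}
A vector $x\in\R^d$ belongs to $\cone(P)$ if and only if $h\cdot x\geqslant0$ for
all $h\in H$.
\end{lemma}

\begin{proof}
By Farkas' lemma it is enough to show that $H$ generates the cone
$\{h\in\R^d: h\cdot p\geqslant0\text{ for all }p\in P\}$. The intersection of this
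cone with a closed orthant is pointed, so it is generated by its extreme rays.
Each extreme ray is orthogonal to $d-1$ linearly independent vectors, each of
which is an element of $P$ or a unit vector. By Cramer's rule the ray contains a
non-zero integer vector of norm at most $\Delta$, and this vector is in $H$.
\end{proof}

\begin{lemma}\label{lem:round}
Let $z\in\Z^P$ and $\lambda\in\R^P$ satisfy $\sum_p z_pp=\sum_p\lambda_pp$. Then
there is $z'\in\Z^P$ with $\sum_p z'_pp=\sum_p z_pp$ such that, for every $p$, the
number $z'_p$ lies between $z_p$ and $\lambda_p$ and
$|z'_p-\lambda_p|\leqslant K^2$.
\end{lemma}

\begin{proof}
Consider the vectors $c\in\R^P$ such that $\sum_p c_pp=0$, $c_p\geqslant0$
whenever $\lambda_p\geqslant z_p$, and $c_p\leqslant0$ whenever
$\lambda_p\leqslant z_p$. They form a pointed cone containing $\lambda-z$. An
extreme ray of this cone is a linear dependence in $P$ with minimal support. By
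Cramer's rule it contains a non-zero integer vector of norm at most $\Delta$.

By Carath\'eodory's theorem $\lambda-z=\sum_i\theta_ic^{(i)}$, where
$\theta_i\geqslant0$ and the $c^{(i)}$ are at most $|P|$ such integer vectors. Put
$z'=z+\sum_i\lfloor\theta_i\rfloor c^{(i)}$. Both $z'-z$ and $\lambda-z'$ belong to
the cone. This gives the equality of the sums and shows that $z'_p$ lies between
$z_p$ and $\lambda_p$. Finally, $\|\lambda-z'\|\leqslant|P|\Delta\leqslant K^2$.
\end{proof}

The next lemma says when negative coefficients on a face can be removed.
Descriptions of the missing points of $\N P$ in terms of faces are known in the
theory of affine monoids \cite{BG,Katthan}; we need an explicit threshold.

\begin{lemma}\label{lem:local}
Let $H_0\subseteq H$ and $F=\{p\in P: h\cdot p=0\text{ for all }h\in H_0\}$. If
$x\in\N P+\Z F$ and $h\cdot x\geqslant U/2$ for all $h\in H\setminus H_0$, then
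$x\in\N P$.
\end{lemma}

\begin{proof}
Write $x=\sum_p z_pp$ with $z\in\Z^P$ and $z_p\geqslant0$ for $p\notin F$. Let
$y=x-K^2\sum_{p\in F}p$.

For $h\in H_0$ we have $h\cdot y=\sum_{p\notin F}z_p\,h\cdot p\geqslant0$. For
$h\in H\setminus H_0$, inequality \eqref{eq:product} gives
\[
  h\cdot y\geqslant U/2-K^2\cdot K\cdot K^2/3>0 .
\]
So $y\in\cone(P)$ by Lemma~\ref{lem:cone}. Hence $x=\sum_p\lambda_pp$ with real
$\lambda_p\geqslant0$, where $\lambda_p\geqslant K^2$ for $p\in F$.

Take $z'$ from Lemma~\ref{lem:round}. For $p\notin F$ the number $z'_p$ lies
between two non-negative numbers. For $p\in F$ we have
$z'_p\geqslant\lambda_p-K^2\geqslant0$. Therefore $x=\sum_p z'_pp\in\N P$.
\end{proof}

\begin{definition}
A simple set $E=L(c,Q)$ is \emph{adapted} if for every $h\in\Z^d$ with
$\|h\|\leqslant\Delta$ at least one of the following holds:
\begin{enumerate}
\item $h\cdot x$ is constant on $E$;
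\item $h\cdot x>U$ for all $x\in E$;
\item $h\cdot x<-U$ for all $x\in E$.
\end{enumerate}

A positive integer $g$ is a \emph{modulus} of a set $S$ on a simple set
$E=L(c,Q)$ if any two vectors $x,x'\in E$ with $x'-x\in g\,\Z Q$ are either both
in $S$ or both outside $S$.
\end{definition}

\begin{lemma}\label{lem:modulus}
Let $E=L(c,Q)$ be adapted. There is one positive integer $g\leqslant\Delta$ that
is a modulus on $E$ of all the sets $L(b,P)$ with $\|b\|\leqslant n$.
\end{lemma}

\begin{proof}
If $E$ meets none of these sets, we take $g=1$. So assume that some $x^*\in E$
belongs to $L(b^*,P)$ with $\|b^*\|\leqslant n$. Let $H_0$ be the set of all
$h\in H$ that vanish on $Q$, and define $F$ as in Lemma~\ref{lem:local}.

Let $h\in H\setminus H_0$. Then $h\cdot x$ is not constant on $E$, and
$h\cdot x^*\geqslant h\cdot b^*>-U$ by \eqref{eq:product}. As $E$ is adapted,
\begin{equation}\label{eq:deep}
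  h\cdot x>U\quad\text{for all }x\in E\text{ and }h\in H\setminus H_0 .
\end{equation}

Let $q\in Q$. Applying \eqref{eq:deep} to $c+kq$ for large $k$ gives
$h\cdot q\geqslant0$ for $h\in H\setminus H_0$, and $h\cdot q=0$ holds for
$h\in H_0$. By Lemma~\ref{lem:cone} we can write $q=\sum_p\theta_pp$ with
$\theta_p\geqslant0$. For $h\in H_0$ all the terms of
$\sum_p\theta_p\,h\cdot p=0$ are non-negative, so they all vanish. Thus
$\theta_p=0$ for $p\notin F$, and $Q$ lies in the linear span of $F$.

Choose a basis $F'\subseteq F$ of this span, and let $g$ be the absolute value of
a non-zero $|F'|\times|F'|$ minor of the matrix with columns $F'$. Then
$g\leqslant\Delta$. By Cramer's rule $gq\in\Z F'$ for every integer vector $q$ in
the span, so $g\,\Z Q\subseteq\Z F$.

Now let $\|b\|\leqslant n$, $x\in E\cap L(b,P)$, $x'\in E$ and $x'-x\in g\,\Z Q$.
Then
\[
  x'-b=(x-b)+(x'-x)\in\N P+\Z F .
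\]
By \eqref{eq:product} and \eqref{eq:deep} we have $h\cdot(x'-b)\geqslant U/2$ for
all $h\in H\setminus H_0$. Lemma~\ref{lem:local} gives $x'\in L(b,P)$.
\end{proof}

\section{Cutting the space into adapted sets}

In this section we build the regions to which Lemma~\ref{lem:modulus} applies.
Hyperplane arrangements and triangulations are used in a similar way in
\cite{CH,CHM}. We need the standard fact that every finite fan of pointed
polyhedral cones has a simplicial refinement without new rays
\cite[Chapter~1]{BG}.

\begin{lemma}\label{lem:partition}
There is a partition of $\Z^d$ into adapted simple sets of norm at most $K^{6d}$.
\end{lemma}

\begin{proof}
Write the points of $\R^{d+1}$ as $(x,x_0)$ with $x\in\R^d$. Consider all the
hyperplanes through the origin that have an integer normal vector of norm at most
$U$. They cut $\R^{d+1}$ into a fan. Its cones are pointed, because the coordinate
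hyperplanes are included. Each ray lies on $d$ hyperplanes with independent
normals, so it contains a non-zero integer vector of norm at most
$\rho=(U\sqrt d)^d$.

Take a simplicial refinement without new rays. The relative interiors of its cones
partition $\R^{d+1}$. Each of them either lies in a given hyperplane of the
arrangement or lies strictly on one side of it.

Fix a cone whose relative interior meets the hyperplane $x_0=1$. This cone lies in
the half-space $x_0\geqslant0$. So it has linearly independent integer generators
of norm at most $\rho$ of two kinds: vectors $(a_i,\alpha_i)$ with
$\alpha_i\geqslant1$, and vectors $(q_j,0)$. Let $Q$ be the set of the $q_j$. Let
$Y$ be the set of all $x\in\Z^d$ such that $(x,1)$ is in the relative interior,
that is,
\[
  (x,1)=\sum_i\lambda_i(a_i,\alpha_i)+\sum_j\theta_j(q_j,0)
  \qquad\text{with all }\lambda_i,\theta_j>0 .
\]
The coefficients are unique, and the last coordinate shows that
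$\lambda_i\leqslant1$. Let $Y_0$ consist of the $x\in Y$ for which all
$\theta_j\leqslant1$. Subtracting $\sum_j(\lceil\theta_j\rceil-1)q_j$ is the only
way to move $x\in Y$ into $Y_0$ by an element of $\Z Q$. Hence $Y$ is the disjoint
union of the simple sets $L(c,Q)$ with $c\in Y_0$. Their norm is at most
\[
  (d+1)\rho=(d+1)d^{d/2}K^{5d}\leqslant K^{6d}.
\]

It remains to check that these sets are adapted. Let $0<\|h\|\leqslant\Delta$.
Suppose that $h\cdot x=s$ with $|s|\leqslant U$ for some $x\in Y$. The hyperplane
with normal $(h,-s)$ belongs to the arrangement and contains $(x,1)$, so
$h\cdot x=s$ on all of $Y$. Otherwise $|h\cdot x|>U$ on all of $Y$, and the
hyperplane with normal $(h,0)$ shows that the sign is constant.
\end{proof}

\begin{definition}
\emph{Cutting} a simple set $L(c,Q)$ \emph{by} a positive integer $g$ means
partitioning it into the simple sets
\[
  L\Bigl(c+\sum_{q\in Q}r_qq,\ gQ\Bigr),\qquad r_q\in\{0,\ldots,g-1\}.
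\]
\end{definition}

A set with a modulus dividing $g$ splits none of the new parts. If the original
set has norm at most $K^{6d}$, then the new parts have norm at most
\begin{equation}\label{eq:cut}
  (1+d(g-1))K^{6d}\leqslant gK^{7d}=g\,(3dn)^{7d^2}.
\end{equation}
A part obtained by successive cuts by $g_1,\ldots,g_k$ is also a part of the
single cut by $g_1\cdots g_k$.

\section{Building a hard set from a collection of primes}\label{sec:lower}

In this section we construct the sets for the lower bound. Let $n\geqslant24$,
$t=\lfloor n/12\rfloor$ and $w=t^d$. Define
\begin{gather*}
  \varphi(x)=x_1+tx_2+\dots+t^{d-1}x_d,\\
  C=\{x\in\N^d: x_i\leqslant2x_1\text{ and }x_1\leqslant2x_i\text{ for all }i\}.
\end{gather*}
For a prime $\pi\leqslant w$ let
\[
  P_\pi=\{p\in\{0,\ldots,n\}^d:\pi\mid\varphi(p)\},\qquad S_\pi=L(0,P_\pi).
\]

\begin{lemma}\label{lem:divisible}
A vector $x\in C$ belongs to $S_\pi$ if and only if $\pi\mid\varphi(x)$.
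\end{lemma}

\begin{proof}
The condition is necessary because $\varphi$ is linear. Suppose that
$\pi\mid\varphi(x)$. If $\|x\|\leqslant n$, then $x\in P_\pi$.

Otherwise let $\ell=\lceil2\|x\|/n\rceil$, so that
$n/3\leqslant\|x\|/\ell\leqslant n/2$. Every entry of $x$ is at least
$x_1/2\geqslant\|x\|/4$. Hence all the entries of $x/\ell$ lie in $[n/12,n/2]$.

On $\{0,\ldots,t-1\}^d$ the function $\varphi$ takes all the values
$0,\ldots,w-1$. Thus every real translate of $[0,t)^d$ contains an integer vector
on which $\varphi$ is divisible by $\pi$. For $0<i<\ell$ choose such a vector
$y^{(i)}$ in $ix/\ell+[0,t)^d$, and put $y^{(0)}=0$ and $y^{(\ell)}=x$.

Each entry of $y^{(i)}-y^{(i-1)}$ differs from the corresponding entry of $x/\ell$
by less than $t\leqslant n/12$. So these $\ell$ differences belong to $P_\pi$, and
their sum is $x$.
\end{proof}

For $i\ne j$ the set $\{x\in\N^d:x_i>2x_j\}$ is linear of norm $2$. Its base is
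the unit vector $e_i$, and its periods are $2e_i+e_j$ and the $e_k$ with $k\ne j$.
The set $\N^d\setminus C$ is the union of $2d-2$ such sets.

\begin{lemma}\label{lem:lower}
Let $w\geqslant32$ and $3\leqslant r\leqslant w/8$, and let $\pi_1,\ldots,\pi_r$ be
distinct primes in $(w/2,w]$. Let
\[
  S=(\N^d\setminus C)\cup S_{\pi_1}\cup\dots\cup S_{\pi_r}.
\]
Then every description of $\N^d\setminus S$ contains at least $(w/2)^{d(r-2)}$
linear sets of norm at least $(w/2)^{r-2}$.
\end{lemma}

\begin{proof}
Let $D=\pi_1\cdots\pi_r$. By Lemma~\ref{lem:divisible} the complement of $S$ is
\[
  X=\{x\in C:\gcd(\varphi(x),D)=1\}.
\]

Let $L(b,P)\subseteq X$, and let $p\in P$ be non-zero. As $X\subseteq\N^d$, the
entries of $p$ are non-negative and $\varphi(p)>0$. If some $\pi_i$ did not divide
$\varphi(p)$, it would divide $\varphi(b+kp)$ for some $k\in\N$, which is
impossible. So $D$ divides $\varphi(p)$, and $\varphi(p)\geqslant D$. Therefore
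the only vector of $L(b,P)$ that can satisfy $\varphi(x)<D$ is $b$. In any
description of $X$, every $x\in X$ with $\varphi(x)<D$ is thus a base.

We count such vectors. Let $u=\lfloor D/(2w)\rfloor$. From $D>w^3/8$ and
$w\geqslant32$ we get $u\geqslant w$ and $u\geqslant D/(4w)$. The box
$\{u,\ldots,2u-1\}^d$ is contained in $C$, and $\varphi(x)<2uw\leqslant D$ on it.

Fix $x_2,\ldots,x_d$ in this box and vary $x_1$. Then $\varphi(x)$ runs through
$u$ consecutive integers. At most $u/\pi_i+1\leqslant2u/\pi_i<4u/w$ of them are
divisible by $\pi_i$. Since $r\leqslant w/8$, at least half of them are coprime to
$D$. So the box contains at least $u^d/2\geqslant(u/2)^d$ elements of $X$, all of
norm at least $u$. Finally,
\[
  \frac u2\geqslant\frac{D}{8w}\geqslant\frac{(w/2)^r}{8w}\geqslant(w/2)^{r-2},
\]
where the last step uses $w\geqslant32$.
\end{proof}

\section{The main result and its proof}

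We prove Theorem~\ref{thm:short} in a more general form.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $\mathcal S$ be a family of linear sets in $\Z^d$ of norm at most $n$
with at most $m$ different period sets. Let $G=\min(\Delta^m,3^\Delta)$ and
$\nu=G\,(3dn)^{7d^2}$. Then $\Z^d$ has a partition into at most $(2\nu+1)^d$
simple sets of norm at most $\nu$ that refines $\mathcal S\cup\{\N^d\}$.

\item If the members of $\mathcal S$ are pairwise disjoint, the same holds with
$G=\Delta^{\log_2\Delta}$, regardless of $m$.

\item Let $n\geqslant24$, $w=\lfloor n/12\rfloor^d$, $2d<m\leqslant w/(8\ln w)$
and $\mu=(n/36)^{d(m-2d)}$. There is a union $S\subseteq\N^d$ of $m$ linear sets
of norm at most $n$ such that every description of $\N^d\setminus S$ contains at
least $\mu^d$ linear sets of norm at least $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first two claims we start with the partition from
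Lemma~\ref{lem:partition}. Taking unit vectors for $h$ in the definition of an
adapted set shows that $\N^d$ splits no part. It is enough to bound the norm of
the final parts: disjoint linear sets have different bases, and there are at most
$(2\nu+1)^d$ integer vectors of norm at most $\nu$.

\emph{First claim.} Fix a part $E$. Lemma~\ref{lem:modulus} gives a modulus at
most $\Delta$ for each period set. Let $g$ be the least common multiple of these
moduli. Then $g\leqslant\Delta^m$. Also $g\leqslant3^\Delta$, because
$\operatorname{lcm}(1,\ldots,k)\leqslant3^k$ for all $k$ \cite{Hanson}. We cut $E$
by $g$. No member of $\mathcal S$ splits a new part, and \eqref{eq:cut} bounds the
norm.

\emph{Second claim.} We follow the method used for unary unambiguous automata by
Czerwi\'nski et al.\ \cite{Unary}. Suppose that every member of $\mathcal S$ has a
modulus at most $\gamma$ on a simple set $E=L(c,Q)$. Initially this holds with
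$\gamma=\Delta$. If no member splits $E$, we stop. Otherwise choose a member $S$
that splits $E$, with a modulus $g\leqslant\gamma$. Then $g\geqslant2$, since a
set with modulus $1$ cannot split $E$.

Let $S'$ be another member that meets $E$, with a modulus $g'\leqslant\gamma$. We
claim that $\gcd(g,g')\geqslant2$. Take $c+\sum_qk_qq\in S$ and
$c+\sum_qk'_qq\in S'$ with $k_q,k'_q\in\N$. If $g$ and $g'$ were coprime, the
Chinese remainder theorem would give $k''_q\in\N$ congruent to $k_q$ modulo $g$
and to $k'_q$ modulo $g'$. The vector $c+\sum_qk''_qq$ would belong to both $S$
and $S'$.

Now cut $E$ by $g$. On each new part, $S'$ has the modulus
$g'/\gcd(g,g')\leqslant\gamma/2$. The set $S$ and the members disjoint from $E$
have the modulus $1\leqslant\gamma/2$. So we can continue in each new part with
$\gamma/2$ in place of $\gamma$. Every final part results from at most
$\log_2\Delta$ cuts, each by a number at most $\Delta$, and \eqref{eq:cut} bounds
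its norm.

\emph{Third claim.} Let $r=m-2d+2$, so that $3\leqslant r\leqslant w/(8\ln w)$.
This forces $w\geqslant32$ and $r\leqslant w/8$. For every integer $k\geqslant2$
there are more than $k/(3\ln 2k)$ primes in $(k,2k]$ \cite{Finsler}. With
$k=\lfloor w/2\rfloor\geqslant3w/8$ this gives at least $r$ primes in $(w/2,w]$.

The set $S$ from Lemma~\ref{lem:lower} is a union of $2d-2+r=m$ linear sets of
norm at most $n$. We have $r-2=m-2d$. For $n\geqslant24$ we also have
$t\geqslant n/18$, so $w/2\geqslant(t/2)^d\geqslant(n/36)^d$. The claim follows
from Lemma~\ref{lem:lower}.
\end{proof}

A linear set contained in $\N^d$ has a non-negative base and non-negative periods.
So the first and the third claims give Theorem~\ref{thm:short} with descriptions
over $\N$.

\begin{remark}
Fix $d$. If $m,n\to\infty$ with $m\leqslant w/(8\ln w)$, the worst-case norm of the
complement is $n^{(1+o(1))dm}$, and the worst-case number of linear sets is
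$n^{(1+o(1))d^2m}$. If $m$ is unrestricted, both are $2^{\Theta(n^d)}$.

If $d$ is a part of the input and the entries are written in binary, the
complement and an unambiguous description have singly exponential length.
\end{remark}

\begin{proof}
For fixed $d$ the logarithms of the upper bound $\Delta^m(3dn)^{7d^2}$ and of the
lower bound $\mu$ are both $(1+o(1))dm\ln n$. For unrestricted $m$ we use
$G\leqslant3^\Delta$ and take $m=\lfloor w/(8\ln w)\rfloor$ in the lower bound. For
the last statement, $d$, $m$ and $\log n$ are bounded by the length of the input,
so $d\log\nu$ is polynomial in it.
\end{proof}

\begin{remark}
In the second claim of Theorem~\ref{thm:main} the norm cannot be made polynomial
in $n$, even for $d=1$.
\end{remark}

\begin{proof}
Raskin \cite{Raskin} constructed unary unambiguous automata, each consisting of an
initial state and disjoint cycles, whose complements require non-deterministic
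automata of superpolynomial size. The language of such an automaton with $n$
states is a disjoint union of linear subsets of $\N$ of norm at most $n$.

Above $\nu^2+\nu$, a linear subset of $\N$ of norm at most $\nu$ is either empty or
a residue class modulo a number at most $\nu$. So any union of such sets is
accepted by a non-deterministic automaton with $O(\nu^2)$ states: a path followed
by one cycle of each length up to $\nu$. A polynomial bound on $\nu$ would
contradict Raskin's theorem.
\end{proof}

\section{Conclusion and further directions}

We have shown that all the Boolean combinations of semilinear sets have
unambiguous descriptions of singly exponential size. For complementation, the
exponents $dm$ for the norm and $d^2m$ for the number of linear sets are
asymptotically optimal. A doubly exponential dependence on the dimension occurs
only when the input already has exponentially many period sets.

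Our two bounds differ in the lower-order terms. The base is $n\sqrt d$ in one and
$n/36$ in the other, and the lower bound says nothing for $m\leqslant2d$. The exact
cost of complementing a single linear set in high dimension is therefore still to
be determined.

We have also not shown that the upper bound is optimal for disambiguation alone,
or that the quasi-polynomial bound for disjoint linear sets has the right
exponent.

\end{document}
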